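\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\title{Totally positive units in number fields of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
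We show that infinitely many totally real quintic fields have a totally positive system of fundamental units, and likewise for non-Galois cubic fields. We also show that in every odd degree and every signature with more than one real place, there are infinitely many $S_n$-fields for which the map from the narrow class group to the class group does not split. Both statements are predicted by conjectures of Dummit and Voight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the signs taken by the units of a number field. Let us begin by recalling what is expected of them.

Let $K$ be a number field of degree $n$ with $r_1\geq 1$ real places. The signs of the units of $K$ form a subgroup of $\{\pm1\}^{r_1}$, and its dimension $s(K)$ over $\bF_2$ is called the \emph{unit signature rank}. It measures the difference between the narrow class group and the ordinary one, through the exact sequence
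\begin{equation}\label{eq:narrow}
0\longrightarrow(\bZ/2\bZ)^{r_1-s(K)}\longrightarrow\Cl^+(K)\longrightarrow\Cl(K)\longrightarrow0.
\end{equation}
Because of the unit $-1$, we always have $s(K)\geq1$. Equality holds exactly when $K$ has a system of fundamental units which are totally positive.

Among real quadratic fields, equality is the rule. In odd degree it appears to be rare, and Dummit and Voight~\cite{DV} developed their heuristics for narrow class groups in order to explain this. Call $K$ an \emph{$S_n$-field} if its Galois closure has group $S_n$. They conjecture a density for each value of $s(K)$ among $S_n$-fields of given odd degree and signature. The predicted proportion with $s(K)=1$ is about $1.9\%$ for totally real cubic fields and about one in five million for totally real quintic fields. Before asking for the density, one might ask for much less:

\vspace{3mm}
\emph{Are there infinitely many totally real quintic fields with a totally positive system of fundamental units?}
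\vspace{3mm}

There are.

\begin{theorem}\label{thm:quintic}
For $n=3$ and for $n=5$, there are infinitely many totally real $S_n$-fields of degree $n$ with a totally positive system of fundamental units.
\end{theorem}

The usual way to constrain the signs of units without knowing the units is to produce quadratic extensions of $K$ ramified only at real places. But by a theorem of Armitage and Fr\"ohlich, such extensions impose at most $\lfloor r_1/2\rfloor$ independent conditions. So in odd degree, they can never prove more than $s(K)\leq(r_1+1)/2$. Our general result is that this bound can be passed in every odd degree and every signature with $r_1>1$.

\begin{theorem}\label{thm:general}
Let $n$ and $r_1$ be odd integers with $3\leq r_1\leq n$.
\begin{enumerate}
\item There are infinitely many $S_n$-fields $K$ of degree $n$ with exactly $r_1$ real places and
$$s(K)\leq\max\Big(1,\frac{r_1-3}{2}\Big).$$
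\item For every $m\geq1$ there is an $n_0$, depending only on $m$, such that if $n\geq n_0$, there are infinitely many such fields with
$$s(K)\leq\max\Big(1,\frac{r_1+1}{2}-m\Big).$$
\end{enumerate}
\end{theorem}

In particular, $s(K)=1$ occurs infinitely often in every odd degree $n\geq r_1$ if $r_1\leq5$, and in all sufficiently large odd degrees if $r_1$ is any fixed odd number.

Dummit and Voight also conjecture a density for the fields for which (\ref{eq:narrow}) splits. The existence question underlying that conjecture can be answered completely.

\begin{corollary}\label{cor:nonsplit}
Let $n$ and $r_1$ be odd integers with $3\leq r_1\leq n$. Then there are infinitely many $S_n$-fields of degree $n$ with exactly $r_1$ real places for which (\ref{eq:narrow}) does not split.
\end{corollary}

The restriction $r_1\geq3$ is necessary, since the two class groups agree when $r_1=1$.

We should also say what is not proved here. We obtain no positive densities. And we do not know whether $s(K)=1$ occurs infinitely often among totally real $S_n$-fields of odd degree $n\geq7$. See (\ref{rmk:seven}).

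Our fields are generated by points of degree $n$ on a hyperelliptic curve $y^2=h(x)$ of genus $(n-1)/2$. Half of the conditions on signs come from quadratic extensions $K(\sqrt{x-b})$. The others come from cyclic covers of the curve of degree $4$, to which the bound of Armitage and Fr\"ohlich does not apply. The work lies in controlling the ramification of both kinds of extension at once, and in finding curves whose quartic covers distinguish the components of the real locus.

\vspace{3mm}
\emph{Contents of the sections.}
Section~\ref{sec:prelim} collects what we need from class field theory.

Section~\ref{sec:quartic} introduces the quartic extensions and states a criterion (\ref{thm:criterion}), which reduces the theorems above to identities between polynomials. Sections~\ref{sec:primes}--\ref{sec:global} prove the criterion.

Section~\ref{sec:polys} supplies the identities and finishes the proofs.

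\vspace{3mm}
\emph{Previous work.}
The closest result we know is that of Breen, Varma and Voight~\cite{BVV}. In an appendix written with Elkies, they show that infinitely many \emph{cyclic} cubic fields have unit signature rank $1$. There the Galois action allows one totally positive unit which is not a square to determine the rank, and nothing of the kind is available for $S_n$-fields. We are not aware of an earlier infinite family of totally real quintic fields of rank $1$.

Bhargava and Varma~\cite{BV} determined the average size of the $2$-torsion in the narrow class groups of cubic fields. Ho, Shankar and Varma~\cite{HSV} found infinitely many fields with $s(K)=r_1$ in each odd degree and each signature with a complex place.

Several of our tools are classical. Specializing \'etale covers of curves to control class groups is the method of Mestre~\cite{Mestre}; see Bilu--Gillibert~\cite{BG} for a general account. The construction of unramified cyclic quartic extensions from solutions of conics goes back to R\'edei and Reichardt~\cite{RR}. The first step of (\ref{lem:local-ell}) is the division of a point by $2$ in a hyperelliptic Jacobian, as in Zarhin~\cite{Zarhin}. Our use of Dirichlet's theorem in (\ref{lem:lambda}) follows the usual proof of the Hasse--Minkowski theorem.

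\section{Preliminaries}\label{sec:prelim}

We use class field theory and the Chebotarev density theorem in the form given in~\cite{Neukirch}.

Let $K$ be a number field of odd degree, and let $E^1$ denote its group of units of norm $1$. The full unit group is $\{\pm1\}\times E^1$. An element of $E^1$ is negative at an even number of real places, and $-1$ is negative at an odd number. Therefore the signs of $E^1$ form a group of rank $s(K)-1$.

Given an abelian extension $M/K$ and a place $v$ of $K$, let $(\varepsilon,M/K)_v\in\Gal(M/K)$ denote the local Artin symbol of an element $\varepsilon\in K^\times$.

\begin{definition}
A cyclic extension $M/K$ is \emph{harmless} at a prime number $p$ if
$\prod_{\fp\mid p}(\varepsilon,M/K)_\fp=1$ for all $\varepsilon\in E^1$.
\end{definition}

\begin{lemma}\label{lem:harmless}
A cyclic extension $M/K$ is harmless at $p$ in each of the following cases:
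\begin{enumerate}
\item it is unramified at all $\fp\mid p$,
\item there is a $c\in\bQ_p^\times$ such that for each $\fp\mid p$, the completion of $M$ at a place above $\fp$ has the form $K_\fp(\sqrt{ca_\fp})$, where $K_\fp(\sqrt{a_\fp})/K_\fp$ is unramified.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Units are norms in unramified local extensions.

(2): The group $\Gal(M/K)$ has at most one element of order $2$. So it is enough to show that the product of the quadratic Hilbert symbols $(\varepsilon,ca_\fp)_\fp$ is $1$. We have $(\varepsilon,a_\fp)_\fp=1$, as in (1), and
$$\prod_{\fp\mid p}(\varepsilon,c)_\fp=(N_{K/\bQ}\varepsilon,c)_p=1.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:reciprocity}
Let $M/K$ be a cyclic extension which is harmless at every prime. Then every $\varepsilon\in E^1$ is negative at an even number of the real places of $K$ that become complex in $M$.
\end{lemma}

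\begin{proof}
By Artin reciprocity, the product of $(\varepsilon,M/K)_v$ over the real places $v$ is $1$. A factor is nontrivial exactly when $v$ becomes complex and $\varepsilon$ is negative at $v$. In that case it is the unique element of order $2$.
\end{proof}

\begin{theorem}[Armitage--Fr\"ohlich]\label{thm:AF}
For any number field $K$, we have
$$\rk_2\Cl^+(K)-\rk_2\Cl(K)\leq\lfloor r_1/2\rfloor.$$
\end{theorem}

\begin{proof}
See~\cite{AF}, or section~3 of~\cite{DV} for this formulation.
\end{proof}

\section{Cyclic quartic extensions}\label{sec:quartic}

Let $h\in\bQ[x]$ be a monic squarefree polynomial of odd degree $n=2g+1\geq3$ with $h(0)=0$.

\begin{definition}\label{def:witness}
A real number $b$ is \emph{admissible} if every monic irreducible factor of $h$ in $\bQ[x]$ is positive at $b$.

A \emph{witness} for $h$ is a polynomial $\gamma\in\bQ[x]$ with positive leading coefficient, together with a factorization $h=\rho\sigma$ into monic polynomials over $\bQ$ and nonzero polynomials $u,v\in\bQ[x]$, such that $\gamma$ is prime to $hu$ and
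\begin{equation}\label{eq:conic}
\gamma^2=\rho v^2+\sigma u^2.
\end{equation}
\end{definition}

Both terms on the right of (\ref{eq:conic}) have positive leading coefficient, and so both have degree at most $2\deg\gamma$.

Suppose $b\in\bR$ and $h(b)>0$. Then $\rho(b)$ and $\sigma(b)$ have the same sign. If $\gamma(b)$ were zero, then $u(b)$ would be zero too, which is impossible. Thus
\begin{equation}\label{eq:positive}
h(b)>0\quad\Longrightarrow\quad\gamma(b)\neq0,\quad\rho(b)>0,\quad\sigma(b)>0.
\end{equation}

\subsection{The fields}\label{ssec:fields}
Let $L\in\bQ[x]$ have degree at most $g$, and put
$$f=h-L^2.$$
This is monic of degree $n$. Suppose it is irreducible, and let $K=\bQ(\theta)$, where $\theta$ is a root. The element $y=L(\theta)$ satisfies $y^2=h(\theta)$, which is nonzero because $h$ is reducible.

Given a witness with $u(\theta)\neq0$, put
$$\xi=\gamma(\theta)+v(\theta)\sqrt{\rho(\theta)},\qquad
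\bar\xi=\gamma(\theta)-v(\theta)\sqrt{\rho(\theta)},$$
and
$$M_\gamma=K\big(\sqrt{\rho(\theta)},\sqrt{\xi}\,\big).$$
The product $\xi\bar\xi=\sigma(\theta)u(\theta)^2$ lies in $\rho(\theta)K^{\times2}$. So by the standard criterion, $M_\gamma/K$ is cyclic of degree $4$ if $\rho(\theta)$ is not a square in $K$. Otherwise it has degree at most $2$. In both cases it is cyclic.

By (\ref{eq:positive}), at a real place of $K$ the numbers $\xi$ and $\bar\xi$ are real and have the sign of $\gamma(\theta)$. Hence a real place becomes complex in $M_\gamma$ if and only if $\gamma(\theta)$ is negative there.

\begin{proposition}\label{prop:unramified}
Let $p$ be an odd prime at which $\rho,\sigma,\gamma,u,v$ are integral with unit leading coefficients. Suppose the discriminant of $h$ and the resultant of $\gamma$ and $hu$ are units at $p$. Then $M_\gamma/K$ is unramified at all $\fp\mid p$.
\end{proposition}

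\begin{proof}
First suppose $\theta$ is integral at $\fp$. At least one of $\rho(\theta)$ and $\sigma(\theta)$ is a unit, and their product is a square. So both have even order. Therefore $K(\sqrt{\rho(\theta)})/K$ is unramified at $\fp$, and $\xi\bar\xi$ has even order at any prime above $\fp$. The elements $\xi$ and $\bar\xi$ cannot both be nonunits there, since $\gamma(\theta)$ and $h(\theta)u(\theta)$ would then both be nonunits. So both have even order.

Now suppose $\ord_\fp\theta<0$. Since $y^2=h(\theta)$ and $n$ is odd, $\ord_\fp\theta$ is even. Hence each of the five polynomials has a value of even order at $\theta$. Again $K(\sqrt{\rho(\theta)})/K$ is unramified at $\fp$, and $\xi\bar\xi$ has even order. By the bound on the degree of $\rho v^2$, the orders of $\xi$ and $\bar\xi$ are at least that of $\gamma(\theta)$. Their sum is $2\gamma(\theta)$, and so one of them has exactly this order. Again both have even order.

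In either case, adjoining $\sqrt\xi$ introduces no ramification.
\end{proof}

Given witnesses $\gamma_1,\dots,\gamma_m$ and admissible numbers $b_1,\dots,b_k$, their \emph{sign matrix} is the $m\times k$ matrix over $\bF_2$ whose $(i,j)$ entry is $1$ if and only if $\gamma_i(b_j)<0$.

\begin{theorem}\label{thm:criterion}
Let $b_1<\dots<b_k$ be admissible, where $1\leq k\leq g$, and suppose there are witnesses whose sign matrix has rank $m$. Then there are infinitely many $S_n$-fields $K$ of degree $n$ with exactly $2k+1$ real places and $s(K)\leq k+1-m$.
\end{theorem}

The proof will be given in (\ref{ssec:proof-criterion}). We fix $h$ and the witnesses until then.

\section{Auxiliary primes}\label{sec:primes}

\subsection{Choice of the points}\label{ssec:points}
The polynomial $z^n+z^{n-1}-1$ has Galois group $S_n$ over $\bQ$, since up to sign it is the reciprocal of $z^n-z-1$, which has that group by Osada~\cite{Osada}. Let $S_0$ be any finite set of primes with the following properties:
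\begin{enumerate}
\item it contains all primes $p\leq n$,
\item each $p\notin S_0$ satisfies the hypotheses of (\ref{prop:unramified}) for each witness,
\item each conjugacy class of $S_n$ is the Frobenius class of $z^n+z^{n-1}-1$ at some unramified $p\in S_0$.
\end{enumerate}

For each $j$ and each monic irreducible factor $\pi$ of $h$, choose a prime $q_{j,\pi}\notin S_0$ modulo which $\pi$ has a root, all of these primes being distinct. By weak approximation, we may move the $b_j$ slightly so that they are rational, are integral at these primes, and satisfy
$$\ord_q\pi(b_j)=1,\qquad\ord_q h(b_i)=0\quad(i\neq j),\qquad\text{for }q=q_{j,\pi}.$$
This affects neither admissibility nor the sign matrix. Write $q_j$ for the prime $q_{j,x}$ attached to the factor $x$.

Let $S$ consist of $S_0$ and all primes at which some $b_j$ is not integral or some difference $b_i-b_j$ with $i\neq j$ is not a unit. No $q_j$ lies in $S$. Put
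$$y_j=\sqrt{h(b_j)}>0,\qquad F_j=\bQ(y_j).$$
Then $F_j$ is a real quadratic field, ramified at $q_j$ and unramified at $q_i$ for $i\neq j$.

\begin{proposition}\label{prop:primes}
There are distinct primes $\ell_1,\dots,\ell_k\notin S$, at which every $h(b_i)$ is a unit, and algebraic integers $\alpha_j\in F_j$ of norm $-\ell_j$, such that the following hold:
\begin{enumerate}
\item $\alpha_j>0$, and $\alpha_j$ is a square in $F_j\otimes\bQ_p$ whenever $p\in S$ or $\ord_p h(b_j)>0$,
\item $b_j-x$ is a square in $\bF_{\ell_j}[x]/(h)$,
\item for $i\neq j$, the prime $\ell_j$ is inert in $F_i$, and $\ell_i(b_i-b_j)$ is a square modulo $\ell_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose the $\ell_j$ in order of increasing $j$. Let $E$ be the splitting field of $h$, let $\Omega$ be its set of roots, and put
$$N=E\big(\sqrt{b_j-e}\ \big|\ e\in\Omega\big).$$
This field contains $F_j$.

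A prime of $E$ above $q_{j,\pi}$ divides exactly one of the numbers $b_j-e$. It does so to order one, and $e$ is a root of $\pi$. Its inertia group therefore gives an element $d_e\in\Gal(N/E)$ which changes the sign of $\sqrt{b_j-e}$ and fixes the other square roots. Taking conjugates, we see that $d_e$ exists for every $e\in\Omega$. Each $d_e$ acts nontrivially on $F_j$.

Let $c\in\Gal(\bar\bQ/F_j)$ be a complex conjugation for the real place of $F_j$ at which $y_j$ is negative. Choose square roots $s_e$ of the $b_j-e$ so that $c(s_e)=s_{c(e)}$ whenever $c(e)\neq e$. Then $c$ permutes the $s_e$, except that it negates those for which $e$ is real and greater than $b_j$. Since $b_j$ is admissible, each irreducible factor of $h$ has an even number of such roots, and $0$ is not one of them.

Now let $e,e'$ be distinct roots of one irreducible factor. There is a $\tau\in\Gal(N/F_j)$ with $\tau(e)=e'$: take any such element of $\Gal(N/\bQ)$ and multiply it by $d_0$ if necessary. Then $d_ed_{e'}$ is the commutator of $\tau$ and $d_ed_0$, both of which lie in $\Gal(N/F_j)$. It follows that after multiplying $c$ by commutators in $\Gal(\bar\bQ/F_j)$, we obtain an element $\phi$ which permutes the $s_e$.

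Let $H$ be the ray class field of $F_j$ whose modulus is the product of the two real places and $8\prod p$, where $p$ runs over the primes in (1). Since $H/F_j$ is abelian, $\phi$ agrees with $c$ on $H$.

Consider the quadratic fields $F_i$ for $i\neq j$ and $\bQ(\sqrt{-\ell_i})$ for $i<j$. Each is ramified at a prime, namely $q_i$ or $\ell_i$, at which $NH$ and all the others are unramified. So we can multiply $\phi$ by elements of the inertia groups at these primes, without changing its action on $NH$, and arrange that it is nontrivial on each of these $F_i$ and trivial on each of these $\bQ(\sqrt{-\ell_i})$.

By Chebotarev's theorem, infinitely many primes $\fl$ of $F_j$ of degree one have $\phi$ as a Frobenius element in the compositum of all these fields. Choose one whose residue characteristic $\ell_j$ is sufficiently large. Its Artin symbol in $H$ is $c$. So $\fl$ has a generator $\alpha_j$ which is congruent to $1$ modulo $8\prod p$, is positive, and has negative conjugate. Then $\alpha_j$ has norm $-\ell_j$ and satisfies (1).

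Any power of $\phi$ fixing $e$ also fixes $s_e$. Hence $b_j-x$ is a square in each residue field of $\bF_{\ell_j}[x]/(h)$, which gives (2).

The first part of (3) holds by construction. For the second, note that $-\ell_j$ is a square in $\bQ_p$ for every $p\in S$, by (1). So $\ell_j\equiv7\bmod8$, and by quadratic reciprocity every $p\in S$ is a square modulo $\ell_j$. In particular, so is $|b_i-b_j|$. It remains to show that for $i<j$, the number $-\ell_i$ is a square modulo $\ell_j$ and $\ell_j$ is a square modulo $\ell_i$. The first holds by construction, and the second follows from it by quadratic reciprocity.
\end{proof}

\section{Local conditions}\label{sec:local}

Let $P$ denote the $\bQ$-vector space of polynomials of degree at most $g$. We will say an open subset $U\subseteq P\otimes\bQ_p$ is \emph{good} if for every $L\in U\cap P$ as in (\ref{ssec:fields}), all the extensions
$$K\big(\sqrt{\theta-b_j}\,\big)/K\qquad\text{and}\qquad M_\gamma/K$$
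are harmless at $p$. For $p\notin S$, only the first kind needs to be checked, by (\ref{prop:unramified}).

The purpose of this section is to find, for each $p$ in
$$S_1=S\cup\{\ell_1,\dots,\ell_k\},$$
a polynomial $L_p\in P\otimes\bQ_p$ with a good neighborhood $U_p$, and a number $B_p\in\bQ_p^\times$ such that
\begin{equation}\label{eq:class}
B_p\big(y_j-L_p(b_j)\big)\in\alpha_j\,(F_j\otimes\bQ_p)^{\times2}\qquad\text{for all }j.
\end{equation}

\begin{lemma}\label{lem:local-S}
Such $L_p$, $U_p$, $B_p$ exist for $p\in S$. Further, we can arrange that for all $L\in U_p$,
$$\bQ_p[x]/(h-L^2)\cong\bQ_p[z]/(z^n+z^{n-1}-1).$$
\end{lemma}

\begin{proof}
Let $\varpi$ be a high even power of $p$, and put
$$L_p(x)=\varpi^{-n}\big((\varpi^2x)^g-1\big),\qquad B_p=1.$$
Then $\varpi^n(y_j-L_p(b_j))$ is close to $1$, and so $y_j-L_p(b_j)$ is a square. Since $\alpha_j$ is also a square, (\ref{eq:class}) holds.

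Substitute $x=\varpi^{-2}X$. As $\varpi\to0$, the polynomial $\varpi^{2n}(h-L_p^2)$ tends to $X^n-(X^g-1)^2$. In the algebra $A$ defined by this limit, the element $z=(1-X^g)/X^g$ satisfies $z^2=X$ and $z^n+z^{n-1}-1=0$. So $A$ is the \'etale algebra on the right-hand side above. By Krasner's lemma, if $\varpi$ is small and $L$ is close to $L_p$, there is an isomorphism $\bQ_p[x]/(h-L^2)\cong A$ under which the class $\theta$ of $x$ satisfies
$$\theta\approx(z/\varpi)^2.$$
Here $\approx$ means that the ratio of the two sides is as close to $1$ as we like.

It follows that $\theta-b_j$, $\rho(\theta)$ and $\sigma(\theta)$ are squares in $A$. For a suitable choice of square root, we also have
$$\gamma(\theta)+v(\theta)\sqrt{\rho(\theta)}\approx c\,(z/\varpi)^{2\deg\gamma}$$
with $c\in\bQ^\times$. Indeed, we can take $c$ to be the leading coefficient of $\gamma$, increased by the absolute value of that of $v$ if $\deg(\rho v^2)=2\deg\gamma$. The other choice of square root gives the same class modulo squares, because $\sigma(\theta)$ is a square. So every completion of $M_\gamma$ above $p$ has the form $K_\fp(\sqrt c)$. Now apply (\ref{lem:harmless}).
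\end{proof}

\begin{lemma}\label{lem:local-ell}
Such $L_p$, $U_p$, $B_p$ exist for $p=\ell_j$. Further, we can arrange that $p$ ramifies in $K$ whenever $L\in U_p$.
\end{lemma}

\begin{proof}
Write $b=b_j$. We first work over $\bF_p$. By (\ref{prop:primes})(2), there is a polynomial $r$ with $r^2\equiv b-x\bmod h$. The congruence $L\equiv rq\bmod h$, for unknown polynomials $L,q$ of degree at most $g$, amounts to $2g+1$ linear equations in $2g+2$ variables. So it has a nonzero solution.

Then $L^2+(x-b)q^2$ is divisible by $h$ and has degree at most $n$. It is nonzero, since its two terms cannot cancel, by parity of degrees. Hence $q$ has degree $g$. Scaling so that $q$ is monic, we obtain
$$h-L^2=(x-b)q^2.$$
The polynomials $L$ and $q$ are coprime, since $h$ is squarefree modulo $p$.

Lift $L$ and $q$ to polynomials of degree at most $g$ over $\bZ_p$, and write
\begin{equation}\label{eq:W}
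h-L^2=(x-b)q^2+pW.
\end{equation}
The prime $p$ splits in $F_j$ as $\fl\bar\fl$, where $\fl=(\alpha_j)$. After changing the sign of $L$ if necessary, we have $L(b)\equiv y_j\bmod\fl$. Then $y_j-L(b)$ and $\alpha_j$ are units at $\bar\fl$. Choose $B_p\in\bZ_p^\times$ so that $B_p(y_j-L(b))/\alpha_j$ is a square there.

We are still free to add $p(a+a'(x-b))$ to $L$, with $a,a'\in\bZ_p$. Choose $a$ so that
$$B_p\big(y_j-L(b)\big)\equiv\alpha_j\bmod\fl^2.$$
Then (\ref{eq:class}) holds for the index $j$, and $W(b)$ is a unit. The choice of $a'$ changes $W$ by $-2a'(x-b)L$ modulo $p$. Each root of $q$ in $\bar\bF_p$ other than $b$ is therefore a root of $W$ for at most one value of $a'$ modulo $p$. Since $p>g$, we can choose $a'$ so that $W$ is prime to $(x-b)q$ modulo $p$. Let $L_p$ be the resulting polynomial.

Now let $i\neq j$. Since $p$ is inert in $F_i$, the number $h(b_i)$ is not a square modulo $p$. So
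\begin{equation}\label{eq:other}
h(b_i)-L_p(b_i)^2\equiv(b_i-b_j)q(b_i)^2\not\equiv0\bmod p.
\end{equation}
It follows that $B_p(y_i-L_p(b_i))/\alpha_i$ is a unit of the unramified quadratic extension $F_i\otimes\bQ_p$, and that its norm is $\ell_i(b_i-b_j)$ up to squares. By (\ref{prop:primes})(3), this norm is a square. Hence so is the unit itself, and (\ref{eq:class}) holds for the index $i$.

Finally, let $U_p$ consist of the polynomials congruent to $L_p$ modulo $p^2$. Take $L\in U_p$ as in (\ref{ssec:fields}), and define $W$ by (\ref{eq:W}). Then $W(\theta)$ is a unit at every $\fp\mid p$, and
$$(\theta-b_j)\,q(\theta)^2=-p\,W(\theta).$$
So $K(\sqrt{\theta-b_j})$ is harmless at $p$, by (\ref{lem:harmless})(2) with $c=-p$. For $i\neq j$, the element $\theta-b_i$ is a unit at every $\fp\mid p$, by (\ref{eq:other}). Thus $U_p$ is good.

By (\ref{eq:W}) and Dedekind's criterion, the order $\bZ_p[\theta]$ is maximal. Since $h-L^2$ has a repeated factor modulo $p$, the prime $p$ ramifies.
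\end{proof}

\section{The global construction}\label{sec:global}

We choose the values $L(b_j)$ first and the polynomial $L$ afterwards.

\begin{lemma}\label{lem:lambda}
There are $B\in\bQ^\times$, $\lambda_j\in\bQ$ and $w_j\in F_j^\times$ such that
\begin{equation}\label{eq:lambda}
B(y_j-\lambda_j)=\alpha_jw_j^2\qquad\text{for all }j,
\end{equation}
with $\lambda_j$ arbitrarily close to $L_p(b_j)$ for each $p\in S_1$.
\end{lemma}

\begin{proof}
For $w\in F_j$, let $Q_j(w)$ be the coefficient of $y_j$ in $\alpha_jw^2$, with respect to the basis $1,y_j$. If $\alpha_j=a+a'y_j$, then
$$Q_j(X+Yy_j)=a'X^2+2aXY+a'h(b_j)Y^2.$$
The discriminant of this form is $4(a^2-a'^2h(b_j))=-4\ell_j$. We have $a'>0$, because $\alpha_j$ is positive and its conjugate is negative. So $Q_j$ is positive definite.

For $p\in S_1$, the form $Q_j$ represents $B_p$ over $\bQ_p$, by (\ref{eq:class}). For $p\notin S_1$, it represents every unit. Indeed, if $h(b_j)$ is a unit at $p$, then $Q_j$ is unimodular. If it is not, then $-\ell_j$ is a square in $\bQ_p$, by (\ref{prop:primes})(1), and so $Q_j$ is isotropic.

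By Dirichlet's theorem, there is a positive $B\in\bQ$ such that $B/B_p$ is a square for each $p\in S_1$ and $B$ is a unit at all primes outside $S_1$ but one. Each $Q_j$ then represents $B$ at all places with at most one exception. By Hilbert reciprocity there is no exception, and so $Q_j$ represents $B$ over $\bQ$. (See~\cite{Serre-arith}, chapter~IV, section~3.)

The conic $Q_j=B$ therefore satisfies weak approximation. Each of its rational points $w_j$ determines a $\lambda_j$ satisfying (\ref{eq:lambda}). For $p\in S_1$, the value $L_p(b_j)$ is attained at a $\bQ_p$-point, again by (\ref{eq:class}).
\end{proof}

Put $R=\prod_j(x-b_j)$, and let $L_0$ be the polynomial of degree less than $k$ with $L_0(b_j)=\lambda_j$ for all $j$. We will take
$$L=L_0+RT,\qquad\deg T\leq g-k.$$
We choose the approximations in (\ref{lem:lambda}) close enough that for each $p\in S_1$, some $T$ over $\bQ_p$ gives $L\in U_p$. This then holds for a nonempty open set of $T$.

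Let $S_2$ be the finite set of primes outside $S_1$ at which $L_0$ is not integral or some $h(b_j)-\lambda_j^2$ is not a unit.

\begin{lemma}\label{lem:remaining}
Suppose $L=L_0+RT$ is as in (\ref{ssec:fields}). Then every $\theta-b_j$ has even order at every $\fp\mid p$ in each of the following cases:
\begin{enumerate}
\item $p\notin S_1\cup S_2$, and $T$ is integral at $p$,
\item $p\in S_2$, and $T-B^{-1}p^{-2\nu}$ is integral at $p$, where $\nu$ is a sufficiently large integer, independent of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The monic polynomial $f$ is integral at $p$, and $f(b_j)=h(b_j)-\lambda_j^2$ is a unit. So $\theta-b_j$ is a unit.

(2): If $\theta$ is not integral at $\fp$, then $\theta-b_j$ has the same order as $\theta$, and this is even because $y^2=h(\theta)$. So we may assume $\ord_\fp(\theta-b_j)>0$. The $\theta-b_i$ for $i\neq j$ are then units, and
$$\theta-b_j=\frac{y-L_0(\theta)}{T(\theta)\prod_{i\neq j}(\theta-b_i)}.$$
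The absolute value of the numerator is bounded independently of $\nu$, and $T(\theta)$ has the same order as $B^{-1}p^{-2\nu}$. So for large $\nu$, the element $\theta$ is close to $b_j$, and $y^2$ is close to $h(b_j)$. There is thus an embedding $F_j\to K_\fp$ under which $y_j$ is close to $y$.

The numerator then has the same order as $y_j-\lambda_j$. Since $\alpha_j$ is a unit at $p$, equation (\ref{eq:lambda}) shows that this order has the parity of $\ord_\fp B$. The same is true of the denominator.
\end{proof}

\subsection{Proof of (\ref{thm:criterion})}\label{ssec:proof-criterion}
By the Chinese remainder theorem, there is a $T_0\in\bQ[x]$ of degree at most $g-k$ which is integral outside $S_1\cup S_2$, gives $L\in U_p$ for each $p\in S_1$, and satisfies (\ref{lem:remaining})(2) for each $p\in S_2$. Choose an integer $a$ with $h(a)<0$, and put
$$T=T_0+t(x-a)^{g-k},$$
where $t$ is a large integer divisible by a high power of each prime in $S_1\cup S_2$. Then $T$ satisfies the same conditions as $T_0$.

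By (\ref{lem:local-S}) and the choice of $S_0$, the Galois group of $f$ meets every conjugacy class of $S_n$. No proper subgroup of a finite group meets every conjugacy class. So $f$ is irreducible and $K$ is an $S_n$-field.

Next consider the real roots. As $t\to\infty$, we have
$$f/t^2\longrightarrow-R^2(x-a)^{2(g-k)}.$$
So two roots of $f$ tend to each $b_j$, another $2(g-k)$ tend to $a$, and the last tends to infinity. The last root is real, being the only large one. At any real root of $f$ we have $h\geq0$. Hence the last root is positive, and the roots near $a$ are not real.

Taking norms in (\ref{eq:lambda}) gives
$$f(b_j)=h(b_j)-\lambda_j^2=\ell_j\,N_{F_j/\bQ}(w_j)^2/B^2>0.$$
On the other hand, for fixed small $\delta>0$ and large $t$, we have $f(b_j\pm\delta)<0$. Therefore $f$ has exactly $2k+1$ real roots, arranged as follows:
$$\theta_1<b_1<\theta_2<\theta_3<b_2<\theta_4<\dots<\theta_{2k-1}<b_k<\theta_{2k}<\theta_{2k+1}.$$
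For large $t$, each witness $\gamma$ is positive at $\theta_{2k+1}$ and has the sign of $\gamma(b_j)$ at both $\theta_{2j-1}$ and $\theta_{2j}$. Also $u(\theta_{2k+1})\neq0$, and so $M_\gamma$ is defined.

The extensions $K(\sqrt{\theta-b_j})$ and $M_\gamma$ are harmless at every prime. For $p\in S_1$ this is because $L\in U_p$, and for the other primes it follows from (\ref{prop:unramified}) and (\ref{lem:remaining}).

Let $\varepsilon\in E^1$, and let $\varepsilon_i\in\{\pm1\}$ be its sign at the real place $\theta_i$. Applying (\ref{lem:reciprocity}) to $K(\sqrt{\theta-b_j})$, we find
$$\varepsilon_1\cdots\varepsilon_{2j-1}=1\qquad(1\leq j\leq k).$$
The same holds for $j=k+1$, since $\varepsilon$ has norm $1$. Thus $\varepsilon_1=1$ and $\varepsilon_{2j}=\varepsilon_{2j+1}$ for all $j$. The signs of $\varepsilon$ are therefore determined by the $k$ products $\eta_j=\varepsilon_{2j-1}\varepsilon_{2j}$. Applying (\ref{lem:reciprocity}) to $M_\gamma$, we find
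$$\prod_{j:\ \gamma(b_j)<0}\eta_j=1$$
for each witness $\gamma$. These equations have rank $m$. Hence $s(K)-1\leq k-m$.

Finally, $K$ is ramified at $\ell_1\notin S_0$, by (\ref{lem:local-ell}). Since $S_0$ can be taken to contain any given finite set of primes, we obtain infinitely many fields. \qed

\section{Polynomials with independent witnesses}\label{sec:polys}

We will obtain witnesses by multiplying norms. Suppose $h=\rho\sigma$ with $\rho$ monic and irreducible, and suppose $\Xi\in\bQ[x][\sqrt\rho]$ has norm $\sigma u^2$, for some nonzero $u\in\bQ[x]$. At an admissible number $b$ with $u(b)\neq0$, the two values of $\Xi$ are real and have the same sign. We call it the \emph{sign of $\Xi$ at $b$}. It is constant for large $b$, and we call that constant the \emph{sign at infinity}.

\begin{lemma}\label{lem:norm}
There is a witness $\gamma$ with the following property. If $b$ is admissible and greater than all real roots of $u$, then $\gamma(b)<0$ if and only if the sign of $\Xi$ at $b$ differs from its sign at infinity.
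\end{lemma}

\begin{proof}
Write $\Xi=d(\gamma+v\sqrt\rho)$ with $d,\gamma,v\in\bQ[x]$ and $\gamma,v$ coprime. Since $\rho$ and $\sigma$ are nonconstant, squarefree and coprime, neither $\gamma$ nor $v$ is zero. We may assume $\gamma$ has positive leading coefficient. Since $d^2\mid\sigma u^2$, we have $d\mid u$. Putting $u'=u/d$, we obtain
$$\gamma^2=\rho v^2+\sigma u'^2.$$

A common irreducible factor of $\gamma$ and $\sigma u'$ would divide $\rho v^2$, and so would be $\rho$. But $\rho\mid\gamma$ would imply $\rho\mid u'$ and then $\rho\mid v$. Hence $\gamma$ is prime to $hu'$ and is a witness. The last statement holds because $d$ has constant sign beyond the real roots of $u$.
\end{proof}

\begin{example}\label{ex:three}
\emph{Degree $3$.} Let $h=x(x^2-3x+1)$. Then $\gamma=x-1$ is a witness, since
$$(x-1)^2=x+(x^2-3x+1).$$
The number $b_1=1/4$ is admissible, and $\gamma(b_1)<0$. So we have a sign matrix of rank $1$.
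\end{example}

\begin{example}\label{ex:five}
\emph{Degree $5$.} Let $h=x\rho_1\rho_2$, where
\begin{align*}
\rho_1&=(x+6240)^2-160^2x=x^2-13120x+38937600,\\
\rho_2&=(x-3510)^2-15^2x=x^2-7245x+12320100.
\end{align*}
The discriminants are $160^2\cdot640$ and $15^2\cdot14265$, and so both polynomials are irreducible. They satisfy
$$9\rho_1+16\rho_2=25(x-4680)^2.$$
Therefore the elements
\begin{align*}
\Xi_1&=\big(x+6240+160\sqrt x\,\big)\big(x-3510+15\sqrt x\,\big),\\
\Xi_2&=\big(x+6240+\sqrt{\rho_1}\,\big)\big(5(x-4680)+3\sqrt{\rho_1}\,\big)
\end{align*}
have norms $\rho_1\rho_2$ and $640^2x\rho_2$.

At an admissible $b$, each of the four factors has positive norm, and hence has the sign of its first term. So $\Xi_1$ has the sign of $b-3510$, and $\Xi_2$ has the sign of $b-4680$. The number $b_1=1$ is admissible. So is $b_2=4525$, since $\rho_1(4525)=45225$ and $\rho_2(4525)=12100$. By (\ref{lem:norm}), we have witnesses with sign matrix
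$$\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
\end{example}

In higher degrees we will use Hilbert's irreducibility theorem, in the following form. If a polynomial in $\bQ[x,c]$ is irreducible and has positive degree in $x$, then the rational values of $c$ at which it remains irreducible of the same degree are dense in $\bR$. (See~\cite{Serre-Galois}, chapter~3.) This applies to the norm of $\varphi+c$ whenever $\varphi$ is nonconstant, is integral over $\bQ[x]$, and generates the extension of $\bQ(x)$ from which the norm is taken.

\begin{proposition}\label{prop:rank-two}
For every odd $n\geq7$, there is an $h$ of degree $n$ with two witnesses and two admissible numbers whose sign matrix is the identity.
\end{proposition}

\begin{proof}
Put $e=(n-3)/2\geq2$ and $\rho=x^2-3x+1$. In the biquadratic extension $D=\bQ(z,w)$ of $\bQ(x)$, where $z^2=x$ and $w^2=\rho$, consider
$$\varphi=z^{e-1}(z-2)+\delta w+c,$$
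with $\delta\neq0$ and $c$ small rational numbers. Its four conjugates are distinct. So we can choose $c$ to make its norm $\tau\in\bQ[x]$ irreducible. The degree of $\tau$ is $2e$. Its leading coefficient is $1$ if $e\geq3$ and is $(1-\delta^2)^2$ if $e=2$. Let $h$ be $x\rho\tau$ divided by this square.

The elements
$$\Xi_1=(x-1+z)\,N_{D/\bQ(z)}(\varphi),\qquad
\Xi_2=(x-1+w)\,N_{D/\bQ(x,w)}(\varphi)$$
have norms $\rho\tau$ and $x\tau$. In the limit $\delta=c=0$, the two relative norms are
$$x^{e-1}(z-2)^2\qquad\text{and}\qquad(-x)^{e-1}(4-x).$$
So for small $\delta$ and $c$, the numbers $b_1=1/4$ and $b_2=3$ are admissible. At these two numbers and at infinity, the signs of $\Xi_1$ and $\Xi_2$ are those of $x-1$ and $(-1)^e(x-1)(x-4)$. Now apply (\ref{lem:norm}).
\end{proof}

\begin{lemma}\label{lem:interpolate}
Let $\rho_1=x$, and let $\rho_2,\dots,\rho_m$ be distinct monic irreducible polynomials of even degree. Let $C$ be the affine curve with coordinate ring
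$$A=\bQ[x][\sqrt{\rho_1},\dots,\sqrt{\rho_m}].$$
Prescribe signs at finitely many real points of $C$ with rational $x$-coordinate. Then for every sufficiently large $e$, there is a $\varphi\in A$ such that
\begin{enumerate}
\item $\varphi$ has the prescribed signs, and is positive at all real points with $x$ sufficiently large,
\item the norm of $\varphi$ to $\bQ[x]$ is irreducible of degree $2e$, and its leading coefficient is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $C$ is smooth and geometrically irreducible. Its points at infinity are rational, because each $\rho_i$ is a square in $\bQ((x^{-1/2}))$.

Choose $\chi\in A$ with the prescribed signs. After a small perturbation, we may assume it generates the function field over $\bQ(x)$. For large $e$, the Riemann--Roch theorem gives a $\psi\in A$ which vanishes at the given points, has a pole of higher order than $\chi$ at every point at infinity, and has total pole order $e$. Its norm has degree $e$.

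For all but finitely many rational $t>0$, the function $\psi^2+t\chi$ also generates the function field. Choose such a $t$, and put $\varphi=\psi^2+t\chi+c$, with $c$ small and chosen to make the norm irreducible. The leading term of the norm of $\varphi$ is that of the norm of $\psi^2$.
\end{proof}

\begin{proposition}\label{prop:rank-m}
For every $m\geq1$ and every sufficiently large odd $n$, there is an $h$ of degree $n$ with $m$ witnesses and $m$ admissible numbers whose sign matrix is the identity.
\end{proposition}

\begin{proof}
Start with $\rho_1=x$. Applying (\ref{lem:interpolate}) repeatedly, with no signs prescribed, we find distinct monic irreducible $\rho_2,\dots,\rho_m$ of even degree such that $\rho_j$ is a norm from $\bQ(x,\sqrt{\rho_i})$ whenever $i<j$.

This condition says that the conic $X^2=\rho_iY^2+\rho_jZ^2$ has a point over $\bQ(x)$, and so it is symmetric in $i$ and $j$. Hence for all $i\neq j$, there is a $\Xi_{ij}\in\bQ[x][\sqrt{\rho_i}]$ of norm $\rho_ju_{ij}^2$, for some nonzero $u_{ij}\in\bQ[x]$.

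Choose rational numbers $b_1<\dots<b_m$ greater than all real roots of the $\rho_i$ and the $u_{ij}$. There are $2^m$ real points of $C$ above $b_j$. Prescribe the negative sign at two of them which differ only in the sign of $\sqrt{\rho_j}$, and the positive sign at the rest. Let $\varphi$ be as in (\ref{lem:interpolate}), let $\tau$ be its norm made monic, and put
$$h=\rho_1\cdots\rho_m\tau.$$
The degree of $h$ can be any sufficiently large odd number, and the $b_j$ are admissible.

Let $\varphi_i$ be the norm of $\varphi$ to $\bQ[x][\sqrt{\rho_i}]$. Both of its values above $b_j$ are negative if $i=j$ and positive otherwise, and it is positive at infinity. Each $\Xi_{ij}$ has constant sign on $[b_1,\infty)$. So it is enough to apply (\ref{lem:norm}) to the elements $\varphi_i\prod_{j\neq i}\Xi_{ij}$.
\end{proof}

\subsection{Proof of (\ref{thm:quintic}), (\ref{thm:general}) and (\ref{cor:nonsplit})}
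Write $r_1=2k+1$, so that $1\leq k\leq g$.

Suppose some $h$ of degree $n$ has an invertible $m\times m$ sign matrix. If $k\leq m$, we keep only $k$ of the admissible numbers. If $k>m$, we add $k-m$ more, which is possible because all large numbers are admissible. In both cases, the resulting sign matrix has rank $\min(k,m)$. So (\ref{thm:criterion}) gives infinitely many $S_n$-fields with $r_1$ real places and
$$s(K)\leq\max(1,k+1-m).$$

By (\ref{ex:three}), we can take $m=1$ when $n=3$. By (\ref{ex:five}) and (\ref{prop:rank-two}), we can take $m=2$ when $n\geq5$. This proves (\ref{thm:general})(1), and (\ref{thm:quintic}) is the case $r_1=n\leq5$. Part (2) follows in the same way from (\ref{prop:rank-m}).

If (\ref{eq:narrow}) splits, then
$$r_1-s(K)=\rk_2\Cl^+(K)-\rk_2\Cl(K).$$
By (\ref{thm:AF}), this implies $s(K)\geq(r_1+1)/2$. So the sequence does not split for any of the fields in (\ref{thm:general})(1), which proves (\ref{cor:nonsplit}). \qed

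\begin{remark}\label{rmk:seven}
By (\ref{thm:criterion}), theorem~(\ref{thm:quintic}) would extend to degree $n=2g+1$ given a single polynomial $h$ of that degree with a sign matrix of rank $g$. Does such a polynomial exist for $g=3$? We have not found one.
\end{remark}

\end{document}
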